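\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bfk}{\mathbf k}

\begin{document}

\title[Integrals of eigenfunctions over curves]{An elementary proof of decay for integrals of eigenfunctions over curves in surfaces of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e_\lambda$ be $L^2$-normalized Laplace eigenfunctions on a compact surface of nonpositive curvature. Wyman proved that
\[
\int b(t)e_\lambda(\gamma(t))\,dt=o(1)\qquad\text{as }\lambda\to\infty
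\]
for $b\in C_0^\infty(\R)$, provided the geodesic curvature of $\gamma$ avoids two critical values at each point of $\supp b$. We give a short, self-contained proof of this theorem, under a weaker hypothesis.

Earlier proofs rest on a parametrix for the wave equation or on semiclassical analysis. Ours uses Green's formula, the Riemann--Lebesgue lemma, and the convexity of one Jacobi field. Green's formula expresses the integral as the pairing of $e_\lambda$ with an explicit wave, which can be placed at any distance along the normal geodesics. These geodesics spread apart, so waves placed at very different distances are almost orthogonal, and their average is small.
\end{abstract}

\maketitle

\section{Statement of results}

Throughout, $(M,g)$ is a compact Riemannian surface without boundary, and $e_\lambda$ satisfies
\[
-\Delta_g e_\lambda=\lambda^2e_\lambda,\qquad \|e_\lambda\|_{L^2(M)}=1.
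\]
Given $b\in C_0^\infty(\R)$ and a smooth unit-speed curve $\gamma$ defined near $\supp b$, we consider the size of
\begin{equation}\label{period}
\int b(t)e_\lambda(\gamma(t))\,dt
\end{equation}
for large $\lambda$. Good \cite{Good} and Hejhal \cite{Hejhal} bounded the periods over closed geodesics of hyperbolic surfaces by a constant, and Zelditch \cite{Zel} extended this bound to all surfaces and curves. Chen and Sogge \cite{CS} improved it to $o(1)$ for geodesics in negative curvature. Wyman \cite{W1} then obtained $o(1)$ for a large class of curves in nonpositive curvature. His result, Theorem \ref{wyman} below, is the subject of this paper.

The proof in \cite{W1} uses the Hadamard parametrix on the universal cover, estimates for the Hessians of distance functions, and stationary phase. A second route \cite{W3} deduces decay from the fact that almost no normal geodesic returns normally to $\gamma$. It requires H\"ormander's parametrix and propagation of singularities. A third, due to Canzani and Galkowski \cite{CG1}, combines semiclassical defect measures with a study of recurrent normal directions. The rate $O((\log\lambda)^{-1/2})$ is also known, by work of Sogge, Xi, and Zhang \cite{SXZ} for geodesics and of Wyman \cite{W2} and Canzani and Galkowski \cite{CG2} for more general curves. Our argument gives no rate.

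\medskip
\noindent\textbf{Notation.} The curvature of $M$ is $K$, and its unit tangent bundle is $SM$. We write $\kappa_\gamma=|\frac{D}{dt}\gamma'|$ for the geodesic curvature of $\gamma$, and $v^\perp$ for either unit vector orthogonal to $v\in SM$.

\begin{deff}[\cite{W1}]\label{def k}
Assume $K\le 0$, and let $\zeta$ be the geodesic with $\zeta'(0)=v\in SM$. Then $\bfk(v)$ is the number for which the Jacobi field $J$ along $\zeta$ with $J(0)=v^\perp$ and $\frac{D}{dr}J(0)=\bfk(v)v^\perp$ stays bounded on $r\le0$.
\end{deff}

\begin{theorem}[Wyman]\label{wyman}
Suppose that $K\le0$ and that
\begin{equation}\label{hyp}
\kappa_\gamma(t)\ne\bfk(\gamma'^\perp(t))\quad\text{and}\quad
\kappa_\gamma(t)\ne\bfk(-\gamma'^\perp(t))\qquad\text{for all }t\in\supp b.
\end{equation}
Then \eqref{period} tends to $0$ as $\lambda\to\infty$.
\end{theorem}

Only a small part of \eqref{hyp} is needed. Call a parameter $t$ \emph{flat} if $\kappa_\gamma(t)=0$ and $K$ vanishes on the entire geodesic through $\gamma(t)$ normal to $\gamma$. We prove the following.

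\begin{theorem}\label{main}
Suppose that $K\le0$ and that $\supp b$ contains no flat parameter. Then \eqref{period} tends to $0$ as $\lambda\to\infty$.
\end{theorem}

This contains Theorem \ref{wyman}. Indeed, if $t$ is flat and $v=\gamma'^\perp(t)$, the Jacobi field in Definition \ref{def k} has length $|1+\bfk(v)r|$. Hence $\bfk(v)=0=\kappa_\gamma(t)$, and \eqref{hyp} fails. We make no further use of $\bfk$.

On a flat torus the two theorems coincide and ask that $\kappa_\gamma\neq0$. Some such condition is necessary, as there are eigenfunctions of constant modulus and arbitrarily high frequency which are constant on a given closed geodesic. On a hyperbolic surface no parameter is flat, so Theorem \ref{main} applies to every curve, including the horocycles excluded by \eqref{hyp}. That case was first settled in \cite{CG1}, which treats all curves in surfaces with Anosov geodesic flow.

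The proof works on one side of $\gamma$, chosen so that the normal geodesics never focus. First, Green's formula replaces \eqref{period} by the pairing of $e_\lambda$ with a wave $ae^{i\lambda r}$, where $r$ is arc length along these geodesics. Second, two such waves interact in the limit $\lambda\to\infty$ only where they have the same position and direction. Third, moving a wave outward preserves the $L^2$ norm of its amplitude while the supremum tends to zero, so its interaction with any fixed wave becomes small. We never have to determine which normal geodesics return to $\gamma$.

Several ingredients have precedents. The waves are the classical ones of geometric optics, and Cauchy--Schwarz is applied to a test function as in \cite{CS}. Canzani, Galkowski, and Toth \cite{CGT} use a Rellich identity in Fermi coordinates for the same problem. The principle that expansion or contraction of the normal bundle under the geodesic flow forces decay is that of \cite{CG1,CG2}, which we regard as the closest earlier work. Averaging along the flow is related to the use of the mean ergodic theorem by Sogge and Zelditch \cite{SZ}, and our last step is the usual proof of the Banach--Saks theorem in Hilbert space. No result from these papers is used below.

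\section{Reduction and lift to the normal strip}\label{reduction}

Let $\nu$ be a smooth unit normal to $\gamma$ over an open interval $I$, and set
\[
F(t,r)=\exp_{\gamma(t)}(r\nu(t))\in M,\qquad \Phi(t,r)=\partial_rF(t,r)\in SM.
\]
The field $\partial_tF$ is a Jacobi field along $F(t,\cdot)$. At $r=0$ its value is $\gamma'$ and its derivative is $\frac{D}{dt}\nu=-\langle\nu,\frac{D}{dt}\gamma'\rangle\gamma'$. It is therefore $h(t,r)$ times the parallel transport of $\gamma'(t)$, where
\begin{equation}\label{jacobi}
\partial_r^2h+K(F)h=0,\qquad h(t,0)=1,\qquad
\partial_rh(t,0)=-\Big\langle\nu,\frac{D}{dt}\gamma'\Big\rangle=\pm\kappa_\gamma(t).
\end{equation}
The last sign changes when $\nu$ is replaced by $-\nu$. We also have $F^*g=h^2dt^2+dr^2$.

Call $(I,\nu)$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $h>0$ on $I\times[0,\infty)$, and $h(t,r)\to\infty$ as $r\to\infty$, uniformly in $t\in I$;
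\item[(ii)] there is $\delta>0$ such that $\Phi$ is injective on $I\times[R,R+\delta]$ for every $R\geq 0$.
\end{enumerate}

\begin{proposition}\label{strip}
If $K\le0$ and $t_0$ is not flat, there is an admissible pair $(I,\nu)$ with $t_0\in I$.
\end{proposition}

We prove this in Section \ref{spreading}. By a partition of unity, and after taking real and imaginary parts, it now suffices to prove Theorem \ref{main} for real $b\in C_0^\infty(I)$ with $(I,\nu)$ admissible. We fix such $I$, $\nu$, and $b$.

Give the strip $\Omega=I\times[0,\infty)$ the metric $F^*g$, with area element $dA=h\,dt\,dr$ and Laplacian $\Delta$. Then
\[
\nabla r=\partial_r,\qquad |\nabla r|=1,\qquad \Delta r=\partial_rh/h.
\]
The map $F:\Omega\to M$ is a local isometry, so $u=e_\lambda\circ F$ solves $(\Delta+\lambda^2)u=0$. For a continuous, compactly supported function $f$ on $\Omega$, put
\[
F_*f(x)=\sum_{p\in \Omega:\ F(p)=x}f(p).
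\]
Finitely many sets on which $F$ is injective cover $\supp f$, so the number of nonzero terms is bounded. A change of variables and Cauchy--Schwarz give
\begin{equation}\label{cs}
\Big|\int_\Omega uf\,dA\Big|=\Big|\int_Me_\lambda\,F_*f\,dV\Big|\le\|F_*f\|_{L^2(M)}.
\end{equation}

\begin{lemma}\label{green}
Let $\chi\in C_0^\infty((0,\infty))$ be real with $\int\chi=1$, and let $a=b(t)\chi(r)h^{-1/2}$. Then there is a constant $C$, independent of $\lambda$, such that
\[
\Big|\int b(t)e_\lambda(\gamma(t))\,dt\Big|\le2\|F_*(ae^{i\lambda r})\|_{L^2(M)}+C\lambda^{-1}.
\]
\end{lemma}

\begin{proof}
Define
\[
B(t,r)=b(t)\,h(t,r)^{-1/2}\int_r^\infty\chi(\rho)\,d\rho,\qquad \psi=\lambda^{-1}B\sin(\lambda r).
\]
Both have compact support in $\Omega$, and on $r=0$ we have $\psi=0$ and $\partial_r\psi=b$. Since
\[
2\partial_rB+\frac{\partial_rh}{h}B=2h^{-1/2}\partial_r(h^{1/2}B)=-2a,
\]
the product rule gives
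\[
(\Delta+\lambda^2)\psi=-2a\cos(\lambda r)+\lambda^{-1}(\Delta B)\sin(\lambda r).
\]
The outward normal on $r=0$ is $-\partial_r$, so Green's formula reads
\[
\int_\Omega u\,(\Delta+\lambda^2)\psi\,dA=\int_\Omega(u\Delta\psi-\psi\Delta u)\,dA=-\int b(t)u(t,0)\,dt.
\]
We arrive at the identity
\[
\int b(t)e_\lambda(\gamma(t))\,dt=2\int_\Omega ua\cos(\lambda r)\,dA-\lambda^{-1}\int_\Omega u\,(\Delta B)\sin(\lambda r)\,dA.
\]
Apply \eqref{cs} to both terms. As $F_*(a\cos(\lambda r))$ is the real part of $F_*(ae^{i\lambda r})$, the lemma follows with $C=\|F_*(|\Delta B|)\|_{L^2(M)}$.
\end{proof}

The integral in Lemma \ref{green} does not involve $\chi$. Theorem \ref{main} is thus a consequence of the next proposition, which we prove in Section \ref{conclusion}.

\begin{proposition}\label{small}
For every $\epsilon>0$, the function $\chi$ in Lemma \ref{green} can be chosen, independently of $\lambda$, so that
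\[
\limsup_{\lambda\to\infty}\|F_*(ae^{i\lambda r})\|_{L^2(M)}\le\epsilon.
\]
\end{proposition}

\section{Oscillatory integral bounds}

We use the Riemann--Lebesgue lemma in the following form. If $\phi$ is a smooth real function without critical points on an open set $O\subset M$, and $f\in L^1(O)$, then
\begin{equation}\label{rl}
\int_O fe^{i\lambda\phi}\,dV\to0\qquad\text{as }\lambda\to\infty.
\end{equation}
For $f\in C_0^\infty(O)$, write $e^{i\lambda\phi}=(i\lambda)^{-1}|\nabla\phi|^{-2}\,\nabla\phi\cdot\nabla e^{i\lambda\phi}$ and integrate by parts. The general case follows by density.

\begin{lemma}\label{overlap}
If $a,a'\in C_0^\infty(I\times(0,\infty))$ are real, then
\[
\limsup_{\lambda\to\infty}\big|\big\langle F_*(ae^{i\lambda r}),F_*(a'e^{i\lambda r})\big\rangle_{L^2(M)}\big|
\le\int_\Omega|a(p)|\sum_{q:\ \Phi(q)=\Phi(p)}|a'(q)|\,dA(p).
\]
\end{lemma}

\begin{proof}
When $a$ and $a'$ are split by a finite nonnegative partition of unity, the left side is subadditive and the right side is additive. We may therefore assume that $a$ and $a'$ are supported in open sets $U,U'\subset I\times(0,\infty)$ on each of which $F$ is injective.

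For $x\in F(U)\cap F(U')$, let $p(x)\in U$ and $q(x)\in U'$ be the preimages of $x$. The inner product equals
\[
\int_{F(U)\cap F(U')}a(p(x))\,a'(q(x))\,e^{i\lambda\phi(x)}\,dV(x),\qquad \phi(x)=r(p(x))-r(q(x)).
\]
The local isometry $F$ sends $\nabla r=\partial_r$ to $\Phi$, and so
\[
\nabla\phi(x)=\Phi(p(x))-\Phi(q(x)).
\]
By \eqref{rl}, the integral over the open set $\{\nabla\phi\ne0\}$ tends to $0$. What remains has absolute value at most
\[
\int_{\{x:\ \Phi(p(x))=\Phi(q(x))\}}|a(p(x))|\,|a'(q(x))|\,dV(x).
\]
After the substitution $x=F(p)$, this is the right side of the lemma.
\end{proof}

\section{Spreading of the normal geodesics}\label{spreading}

The sign of the curvature enters only in this section. Since $K\le0$, equation \eqref{jacobi} makes $h$ convex in $r$ as long as it is positive. Consequently, if $h(t,r_0)>0$ and $\partial_rh(t,r_0)\ge0$, then
\begin{equation}\label{convex}
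h(t,r)\ge h(t,r_0)+(r-r_0)\,\partial_rh(t,r_0)\qquad\text{for all }r\ge r_0.
\end{equation}
Indeed, this inequality holds up to the first zero of $h(t,\cdot)$ beyond $r_0$, and so there is no such zero.

\begin{proof}[Proof of Proposition \ref{strip}]
Choose $\nu$ near $t_0$ so that $\partial_rh(t_0,0)=\kappa_\gamma(t_0)\ge0$. If $\kappa_\gamma(t_0)=0$, both normals qualify. In that case, as $t_0$ is not flat, we can choose $\nu$ so that $K<0$ somewhere on the ray $F(t_0,r)$, $r\ge0$.

By \eqref{convex}, $h(t_0,r)\ge1$ for $r\ge0$. In either case, then,
\[
\partial_rh(t_0,r_0)=\kappa_\gamma(t_0)+\int_0^{r_0}|K(F(t_0,r))|\,h(t_0,r)\,dr>0
\]
for some $r_0>0$. By continuity there are an open interval $I\ni t_0$ and $c>0$ such that $h>0$ on $I\times[0,r_0]$ and $\partial_rh(t,r_0)\ge c$ for $t\in I$. Now \eqref{convex} gives $h(t,r)>c(r-r_0)$ for $t\in I$ and $r\ge r_0$, which proves (i).

The differential of $F$ is invertible at $(t_0,0)$. After shrinking $I$, we find $\delta>0$ such that $F$, and hence $\Phi$, is injective on $I\times[0,\delta]$. Finally, $\Phi(t,R+r)=G_R(\Phi(t,r))$, where $G_R$ is the geodesic flow on $SM$ at time $R$. Since $G_R$ is a bijection, (ii) follows.
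\end{proof}

\section{Conclusion of the proof of Theorem \ref{main}}\label{conclusion}

\begin{proof}[Proof of Proposition \ref{small}]
Take $\delta$ from (ii), and fix a real $\beta\in C_0^\infty((0,\delta))$ with $\int\beta=1$. For $R\ge0$ set
\[
a_R=b(t)\beta(r-R)h^{-1/2},\qquad W_R=F_*(a_Re^{i\lambda r}).
\]
Because $dA=h\,dt\,dr$, the quantity
\[
C_0=\|a_R\|_{L^2(\Omega)}^2=\|b\|_{L^2(\R)}^2\|\beta\|_{L^2(\R)}^2
\]
does not depend on $R$. On the other hand, $\|a_R\|_\infty\to0$ as $R\to\infty$ by (i).

Apply Lemma \ref{overlap} to $a_R$ and $a_{R'}$. By (ii), the sum over $q$ has at most one nonzero term. If $R'=R$ and $a_R(p)\ne0$, that term comes from $q=p$. Hence
\begin{equation}\label{two bounds}
\limsup_{\lambda\to\infty}\|W_R\|_{L^2(M)}^2\le C_0,\qquad
\limsup_{\lambda\to\infty}|\langle W_R,W_{R'}\rangle|\le\|a_R\|_{L^1(\Omega)}\|a_{R'}\|_\infty.
\end{equation}

Given a positive integer $N$, choose $R_1,\dots,R_N$ one after another, each so large that
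\[
\|a_{R_j}\|_{L^1(\Omega)}\|a_{R_k}\|_\infty\le1/N\qquad\text{whenever }j<k.
\]
Let $\chi(r)=N^{-1}\sum_j\beta(r-R_j)$. Then $\int\chi=1$ and $F_*(ae^{i\lambda r})=N^{-1}\sum_jW_{R_j}$. Expanding the square and using \eqref{two bounds}, we obtain
\[
\limsup_{\lambda\to\infty}\|F_*(ae^{i\lambda r})\|_{L^2(M)}^2
\le\frac1{N^2}\Big(NC_0+N(N-1)\cdot\frac1N\Big)\le\frac{C_0+1}{N}.
\]
This is at most $\epsilon^2$ when $N$ is large.
\end{proof}

The proofs of Theorems \ref{main} and \ref{wyman} are now complete.

\begin{remark}
The same proof applies to $L^2$-normalized smooth functions $f_\lambda$ with $\|(\Delta_g+\lambda^2)f_\lambda\|_{L^2(M)}=o(\lambda)$. The eigenvalue equation was used only in Green's formula, where there is now one more term. It is bounded by $\lambda^{-1}\|F_*(|B|)\|_{L^2(M)}\|(\Delta_g+\lambda^2)f_\lambda\|_{L^2(M)}=o(1)$.
\end{remark}

\end{document}
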